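\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{dif}{Definition}[section]

\begin{document}

\centerline{\bf SELF-SIMILAR MEASURES, AN ASYMPTOTIC MARKOV PROPERTY}
\centerline{\bf AND SHARP SMALL DEVIATIONS OF GAUSSIAN FIELDS}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $X(x)$, $x\in\R^d$, be the fractional Brownian motion of index $H\in(0,1)$, that is, the continuous centered Gaussian field with $X(0)=0$ and $\E(X(x)-X(y))^2=|x-y|^{2H}$. For $d=1$, $H=1/2$ it is the Wiener process $W$. Given a finite measure $\mu$ with compact support, put
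\[
\|X\|_{q,\mu}=\Big(\int|X|^q\,d\mu\Big)^{1/q},\quad 1\le q<\infty;\qquad
\|X\|_{\infty,\mu}=\max_{\supp\mu}|X|.
\]
The small ball problem asks how $\P\{\|X\|_{q,\mu}\le\ep\}$ behaves as $\ep\to0$; see the surveys \cite{LS}, \cite{NP}. An equivalent of this probability is called its \textbf{sharp} asymptotics, and an equivalent of its logarithm is called the \textbf{logarithmic} asymptotics.

For the Lebesgue measure on an interval the logarithmic asymptotics is known for every $q$, see \cite{LL}, \cite{Sh}, \cite{LSi}. If $q=2$, the problem reduces to the study of the eigenvalues of the covariance operator. This led to sharp asymptotics for Green processes, whose covariance is the Green function of an ordinary differential operator \cite{NN}, and later for the fractional Brownian motion \cite{CK}.

Among singular measures, the self-similar ones have received most attention. Nazarov \cite{Na}, building on \cite{KL} and \cite{SV}, found the logarithmic $L_2$-asymptotics for Green processes. It is a pure power in the \textbf{non-arithmetic} case and contains a periodic function of $\ln\ep$ in the \textbf{arithmetic} case. The periodic function was examined in \cite{VS} and \cite{Ra}, and a Weyl law for the Laplacian with a self-similar weight in higher dimensions appears in \cite{En}. Nazarov and Sheipak \cite{NS}, whose paper is our starting point, obtained the logarithmic $L_2$-asymptotics for discrete, degenerate self-similar measures. They regard sharp asymptotics as not to be expected in a general situation. To our knowledge it has not been found for any continuous singular self-similar measure, even for $X=W$, $q=2$ and the Cantor measure.

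Less is known where spectral methods are unavailable. For general $H$, $q$ and $d$, Lifshits, Linde and Shi \cite{LLS1}, \cite{LLS2} determined the order of the logarithm for self-similar measures: $-\ln\P\{\|X\|_{q,\mu}\le\ep\}\asymp\ep^{-\gamma}$. Their estimates do not decide whether a small deviation constant exists.

We answer both questions, for all $d\ge1$, $0<H<1$ and $1\le q\le\infty$. Theorem \ref{T:log} gives the logarithmic asymptotics for every self-similar measure with the open set condition. In particular, the constant exists in the non-arithmetic case. Our main result, Theorem \ref{T:sharp}, gives the \emph{sharp} asymptotics for arithmetic measures of finite type. This class contains the arithmetic measures of Cantor type, as well as the natural measures on the Koch curve, the Sierpi\'nski gasket and carpet, and the Menger sponge. For example, if $\mu$ is the Cantor measure and $\alpha=\ln2/\ln3$, then
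\begin{equation}\label{cantor}
\begin{aligned}
\P\{\|X\|_{\infty,\mu}\le\ep\}&\sim\ep^{-1}\chi_\infty(\ln\ep)\exp\big(-\ep^{-\alpha/H}\zeta_\infty(\ln\ep)\big),\\
\P\{\|X\|_{q,\mu}\le\ep\}&\sim\ep^{\frac{\alpha}{2H}-1}\chi_q(\ln\ep)\exp\big(-\ep^{-\alpha/H}\zeta_q(\ln\ep)\big),\quad q<\infty,
\end{aligned}
\end{equation}
with positive continuous periodic functions $\chi_q$, $\zeta_q$. In general the exponent contains further powers of $\ep$, governed by the eigenvalues of an integer matrix. We do not compute the periodic functions, and in the non-arithmetic case our asymptotics remains logarithmic.

The sharp results rest on Theorem \ref{T:markov}, which does not involve self-similarity. For the uniform norm it reads as follows. Let $P_\ep(A)=\P\{\max_A|X|\le\ep\}$. If the compact sets $A,B,C$ are nowhere flat and $A\cap C=\emptyset$, then
\[
\frac{P_\ep(A\cup B\cup C)\,P_\ep(B)}{P_\ep(A\cup B)\,P_\ep(B\cup C)}
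\]
tends to a finite positive limit, at a power rate. To prove this we remove from $X$ all scales larger than a small power of $\ep$. This changes the probability by a factor that does not depend on the norm, in the spirit of the comparison theorem of Li \cite{Li}. For the remaining field, correlations inside the small ball decay exponentially. Here we use the Helffer--Sj\"ostrand formula \cite{HS} with exponential weights of Combes--Thomas type \cite{CT}.

Section 2 describes the measures under consideration. Section 3 is devoted to the asymptotic Markov property. The small ball asymptotics and the examples are in Section 4. The Appendix (Section 5) contains an approximation lemma.

We use the following notation. $B(x,r)$ is a closed ball, $S\mu$ is the image of $\mu$ under a map $S$, and $W_2^\sigma$ is the Sobolev space on $\R^d$. We put $s=H+d/2$ and $m=d+1$. All compact sets in question lie in the interior of a fixed cube $Q\ni0$, and $[z]=\max_{|\alpha|\le m}\max_Q|\partial^\alpha z|$. The letters $c$ and $C$, also in exponents, denote positive constants that may change from line to line. They may depend on $d$, $H$, $q$ and the measures, but not on the small parameters.

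\section{Self-similar measures of finite type}

Let $S_1,\dots,S_n$, $n\ge2$, be similarities of $\R^d$ with ratios $a_i\in(0,1)$, and let $\rho_i>0$, $\sum\rho_i=1$. The self-similar measure is the unique probability measure satisfying $\mu=\sum\rho_iS_i\mu$. Denote its support by $K$. For a word $w=i_1\dots i_k$ put $S_w=S_{i_1}\cdots S_{i_k}$, let $a_w$ and $\rho_w$ be the corresponding products, and put $\mu_w=\rho_wS_w\mu$, $K_w=S_wK$.

Self-similar measures are always assumed to satisfy the \textbf{open set condition}: for some nonempty open set $O$ the sets $S_iO$ are disjoint subsets of $O$. Then $K\subset\overline O$, and by \cite{Sc} one can choose $O$ so that $O\cap K\ne\emptyset$.

With $1/\infty=0$, define $\tau_i$, $D$ and $\gamma$ by
\begin{equation}\label{exponents}
\tau_i=\rho_i^{1/q}a_i^H,\qquad \sum_{i=1}^n\tau_i^D=1,\qquad \frac1\gamma=\frac1D-\frac1q .
\end{equation}
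For finite $q$ we have $\sum\tau_i^q<1$. Hence $D<q$ and $\gamma>0$. The measure is \textbf{arithmetic} if the numbers $\ln\tau_i$ generate a discrete group. In that case we write this group as $\mathbb Z\ln\tau$ with $0<\tau<1$.

Suppose that $\mu$ is arithmetic. The \emph{cells of level} $k\ge0$ are of two kinds:
\begin{itemize}
\item the words $w$ such that the product $\tau_w$ is at most $\tau^k$, while no proper prefix of $w$ has this property; the support of such a cell is $K_w$;
\item one extra symbol $\p$, the \emph{pin}, with support $\{0\}$; it accounts for the condition $X(0)=0$.
\end{itemize}
The parent of a word of level $k+1$ is its prefix of level $k$, which may be the word itself. The parent of the pin is the pin. A \emph{cluster} is a nonempty set of cells of one level whose supports meet pairwise. A cluster $B$ is a \emph{child} of $A$ if $A$ is exactly the set of parents of the cells of $B$.

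\begin{dif}
Clusters $A$, $A'$ of levels $k$, $k'$ have the same type if there are a similarity $S$ of ratio $a$, a number $\rho>0$ with $\rho^{1/q}a^H=\tau^{k'-k}$, and a bijection $w\mapsto w'$ between their words such that $S_{w'}=SS_w$ and $\rho_{w'}=\rho\rho_w$. If either cluster contains the pin, we require that both do and that $S0=0$. An arithmetic measure is of \textbf{finite type} if there are finitely many types of clusters.
\end{dif}

For such a measure choose one cluster of each type. The \textbf{cluster matrix} $M$ has as its entry $M_{ij}$ the number of children of type $j$ of the chosen cluster of type $i$. The cluster $\{\p\}$ contributes the eigenvalue $1$.

We mention two classes of examples.

(a) Let $\mu$ be arithmetic, let $K_1,\dots,K_n$ be disjoint, and let either $0\notin K$ or $S_10=0$. Apart from $\{\p\}$, the clusters are $\{w\}$ and, in the second case, $\{1\dots1,\p\}$. The type of each is determined by $\tau_w/\tau^k$, which takes finitely many values.

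(b) Let $\rho_i=1/n$ and $S_ix=(O_ix+v_i)/b$, where $b\ge2$ is an integer, the $v_i$ belong to a lattice, and the orthogonal maps $O_i$ preserve this lattice. At level $k$ we have $S_wx=(O_wx+v_w)/b^k$, and these maps are distinct. Within a cluster the differences $v_w-v_{w'}$ are bounded lattice vectors. If the cluster contains the pin, so are the $v_w$ themselves. Hence the type is finite. All the fractals named in the Introduction, in their standard positions, are of this form.

In Section 3 only the following property is used.

\begin{dif}
A finite measure $\mu\ne0$ with compact support $K$ is \textbf{admissible} if for all $x\in K$, $0<r\le1$ and unit vectors $e$
\begin{equation}\label{adm}
\mu(B(x,r))\ge cr^C,\qquad \max_{y\in K\cap B(x,r)}|\langle y-x,e\rangle|\ge cr .
\end{equation}
A compact set with the second property is called nowhere flat.
\end{dif}

Finite sums, positive multiples and similar images of admissible measures are admissible. Every nowhere flat set supports an admissible measure: take a weighted sum of the uniform distributions on its maximal $2^{-k}$-separated subsets, with weights $2^{-k}$.

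\begin{lem}\label{L:adm}
A self-similar measure is admissible unless $K$ lies in a hyperplane.
\end{lem}

\begin{proof}
There is a word $w$ with $x\in K_w\subset B(x,r)$ and $a_w\ge cr$. Then $\mu(B(x,r))\ge\rho_w\ge a_w^C$, and the width of $K_w$ in any direction is at least $ca_w$.
\end{proof}

\section{The asymptotic Markov property}

For $h>0$ and a continuous function $\varphi$ put
\[
U(\varphi)=U_{\mu,h}(\varphi)=h^{-q}\|\varphi\|_{q,\mu}^q,\qquad q<\infty .
\]
For $q=\infty$ put $U(\varphi)=0$ if $\|\varphi\|_{\infty,\mu}\le h$, and $U(\varphi)=\infty$ otherwise. In both cases $U$ is even and convex in $\varphi$ and additive in $\mu$.

A \emph{constraint} $\m$ is either $\mu$ or the formal sum $\mu+\p$, where $\mu$ is admissible or zero. The support of $\mu+\p$ is $\supp\mu\cup\{0\}$. We put $f(0,h)=0$ and
\[
f(\mu+\p,h)=-\ln\E e^{-U(X)},\qquad f(\mu,h)=-\ln\int_\R\E e^{-U(X+y)}\,dy\quad(\mu\ne0).
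\]
These functions are finite and continuous in $h$. The first is the one we need, while the second is invariant under translations. More precisely, if $S$ is a similarity of ratio $a$ and $h'=h/(\rho^{1/q}a^H)$, then
\begin{equation}\label{scaling}
\begin{aligned}
f(\rho S\mu,h)&=f(\mu,h')-H\ln a,\\
f(\rho S\mu+\p,h)&=f(\mu+\p,h')\quad\text{if } S0=0 .
\end{aligned}
\end{equation}

\begin{tm}\label{T:markov}
Let $\m_0,\m_1,\m_2$ be constraints, at most one of which contains the pin. Suppose that $\supp\m_1\cap\supp\m_2=\emptyset$. Then, as $h\to0$,
\begin{multline}\label{four}
f(\m_0+\m_1+\m_2,h)-f(\m_0+\m_1,h)-f(\m_0+\m_2,h)+f(\m_0,h)\\=I+O(h^c).
\end{multline}
The constant $I$ depends only on $H$ and the three supports. It vanishes if $\supp\m_1\subset\supp\m_0$.
\end{tm}

We recall some standard consequences of the log-concavity of Gaussian measures, see \cite{BL}, \cite{Lf}. Let $Y$ be a continuous centered Gaussian field on $Q$. Let $V:C(Q)\to[0,\infty]$ be even, convex and lower semicontinuous, with $\E e^{-V(Y)}>0$. Write $\P_V$, $\E_V$, $\Cov_V$ for the probability with density proportional to $e^{-V(Y)}$ and the associated expectation and covariance.

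The function $z\mapsto\E e^{-V(Y+z)}$ is even and log-concave, hence maximal at $0$ (Anderson's inequality). The distribution function of a convex functional of $Y$ under $\P_V$ is log-concave. If $\xi$ is centered and jointly Gaussian with $Y$, its density under $\P_V$ is its Gaussian density times an even log-concave function. Therefore
\begin{equation}\label{dom}
\E_V|\xi|^p\le\E|\xi|^p,\qquad p>0 .
\end{equation}
Finally, a centered variable $\xi$ with log-concave density has exponential tails on the scale $\E|\xi|$. In particular, $\E\xi^2\le C(\E|\xi|)^2$, and $\E e^{\xi}\le1+C\E\xi^2$ when $\E\xi^2$ is small.

\medskip
Next we split $X$ into short and long scales. Take a radial $\Theta\in C_0^\infty(B(0,1))$ with $\widehat\Theta\ge0$ and $\widehat\Theta(0)>0$, normalized so that
\[
2\int_0^\infty u^{2H-1}\big(\Theta(0)-\Theta(x/u)\big)\,du=|x|^{2H}.
\]
For $0<\delta\le1$ let $Y$ be the stationary centered Gaussian field with covariance
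\[
k_\delta(x)=\int_0^\delta u^{2H-1}\Theta(x/u)\,du=\delta^{2H}k_1(x/\delta).
\]
This covariance vanishes for $|x|\ge\delta$, and
\begin{equation}\label{symbol}
\widehat k_1(\xi)=\int_0^1u^{2s-1}\widehat\Theta(u\xi)\,du\asymp(1+|\xi|)^{-2s}.
\end{equation}
The integral over $u>\delta$ defines an independent field $Z$ with stationary increments and $Z(0)=0$. In law,
\begin{equation}\label{split}
X=Y-Y(0)+Z .
\end{equation}
The field $Z$ is smooth, with $\E|\partial^\alpha Z(x)|^2=C_\alpha\delta^{2H-2|\alpha|}$ for $|\alpha|\ge1$. The Sobolev embedding and Gaussian concentration give
\begin{equation}\label{Ztail}
\P\{[Z]>u\}\le C\exp(-c\delta^Cu^2).
\end{equation}
Since $\E(Y(x)-Y(y))^2\le|x-y|^{2H}$ and $k_\delta(0)\le C$, the H\"older seminorm of $Y$ of order $H/2$ on $Q$ has Gaussian tails, uniformly in $\delta$. For the same reason the canonical covering numbers of $Q$ are $O(\eta^{-d/H})$. Talagrand's entropy bound (see \cite{LS}) then gives, uniformly in $\delta$,
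\begin{equation}\label{tal}
\P\{\max\nolimits_Q|Y|\le\eta\}\ge\exp(-C\eta^{-d/H}),\qquad0<\eta\le1 .
\end{equation}
The same bound holds for $X$.

For a constraint $\m$ define $g(\m,h)$ by
\[
g(\mu,h)=-\ln\E e^{-U(Y)},\qquad g(\mu+\p,h)=-\ln p(0),
\]
where $p(y)$ is $\E[e^{-U(Y)}\mid Y(0)=y]$ times the density of $Y(0)$ at $y$. The function $p$ is even and log-concave.

Let $K$ be the support of a nonzero constraint and $z\in C^m(Q)$. By (\ref{symbol}), the Cameron--Martin space of $Y$ is $W_2^s$. So the closed linear span of $\{Y(x):x\in K\}$ contains a unique variable $\ell_z$ with $\E\,\ell_zY(x)=z(x)$ for all $x\in K$. Put
\[
\|z\|_K^2=\E\ell_z^2,\qquad \Delta_\delta(K)=\int_\R\E\exp\big(-\tfrac12\|Z+y\|_K^2\big)\,dy,\qquad\Delta_\delta(\emptyset)=1 .
\]
We have $c\max_K|z|\le\|z\|_K\le C\delta^{-C}[z]$. Together with (\ref{Ztail}) this yields
\begin{equation}\label{Delta}
\exp(-C\delta^{-C})\le\Delta_\delta(K)<\infty .
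\end{equation}

\begin{lem}\label{L:comp}
Let $\m$ be a constraint with support $K$, and let $\theta>0$ be small enough. Then, uniformly for $h^\theta\le\delta\le h^{\theta/2}$,
\[
f(\m,h)=g(\m,h)-\ln\Delta_\delta(K)+O(h^c).
\]
\end{lem}

\begin{proof}
We may assume $\m\ne0$. Put $V=U+V_0$ with $V_0(\varphi)=\lambda|\varphi(0)|$, where $\lambda=0$ if there is no pin and $\lambda\ge1/h$ otherwise. We shall prove that, uniformly in $\lambda$,
\begin{equation}\label{comp}
\int_\R\E e^{-V(X+y)}dy=\Delta_\delta(K)\,\E e^{-V(Y)}\,(1+O(h^c)).
\end{equation}
Without the pin this is the assertion. With the pin, multiply by $\lambda/2$ and let $\lambda\to\infty$.

We first show that
\begin{equation}\label{point}
\E_VY(x)^2\le Ch^c,\qquad x\in K .
\end{equation}
At the pin the density of $Y(0)$ is proportional to $e^{-\lambda|y|}p(y)$, so $\E_VY(0)^2\le2\lambda^{-2}$. For $x\in\supp\mu$ and $q=\infty$ the bound is obvious.

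Let $q<\infty$. The function $\E[e^{-U}\mid Y(0)=y]$ does not increase with $|y|$, so $\E_{V_0}e^{-U}\ge\E e^{-U}$. By Jensen's inequality and (\ref{tal}),
\[
\E_VU\le\ln\E_Ve^{U}=-\ln\E_{V_0}e^{-U}\le C(\eta/h)^q+C\eta^{-d/H}.
\]
Taking for $\eta$ a small power of $h$, we get $\int\E_V|Y|\,d\mu\le Ch^c$. Average over $B(x,r)$ with respect to $\mu$, using (\ref{adm}), and apply (\ref{dom}) to the increments. This gives $\E_V|Y(x)|\le Cr^{-C}h^c+r^H$. Taking for $r$ a small power of $h$, we obtain (\ref{point}).

Lemma \ref{L:approx} writes $\ell_z$ as an integral of $Y$ over $K$ plus a remainder. Estimating the integral by (\ref{point}) and the remainder by (\ref{dom}), we find
\[
(\E_V\ell_z^2)^{1/2}\le C\delta^{-C}(r^{-C}h^c+r^c)[z],\qquad0<r\le1.
\]
For a suitable $r$ the right-hand side is at most $C\delta^{-C}h^{3b}[z]$, where $b>0$ does not depend on $\theta$. Put $R=h^{-b}$. Take $\theta$ so small that the powers $\delta^{-C}$ occurring here, in (\ref{Ztail}) and in (\ref{Delta}) are at most $R^{1/10}$. Then $\E_V\ell_z^2\le Ch^{2b}$ whenever $[z]\le R$.

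The functional $V$ depends only on the values on $K$. By the Cameron--Martin formula,
\[
\mathcal R(z):=\frac{\E e^{-V(Y+z)}}{\E e^{-V(Y)}}=e^{-\|z\|_K^2/2}\,\E_Ve^{\ell_z}.
\]
The last factor is always at least $1$, and it is at most $1+Ch^{2b}$ if $[z]\le R$. By (\ref{split}) and a shift of $y$, the left-hand side of (\ref{comp}) equals $\E e^{-V(Y)}\int\E\mathcal R(Z+y)\,dy$. So it remains to show that the region $[Z+y]>R$ contributes $O(h^c)\Delta_\delta(K)$ to this integral.

In the part of the region where $|y|\le2[Z]$, we have $[Z]>R/3$. As $\mathcal R\le1$, its contribution is at most
\[
4\,\E\big([Z];\,[Z]>R/3\big)\le C\exp(-cR^{3/2}).
\]
In the part where $|y|>2[Z]$, the function $z=Z+y$ satisfies $|y|/2\le[z]\le3|y|/2$ and $\|z\|_K\ge c[z]$. Hence $z'=Rz/[z]$ satisfies $\mathcal R(z')\le e^{-cR^2}$. Since $\mathcal R$ is log-concave and $\mathcal R(0)=1$,
\[
\mathcal R(z)\le\mathcal R(z')^{[z]/R}\le e^{-cR|y|}.
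\]
Here $|y|\ge2R/3$, so this part contributes at most $Ce^{-cR^2}$. By (\ref{Delta}), both contributions are negligible.
\end{proof}

Fix a number $p\ge0$. We say that a functional is \emph{local of size} $L$ if it is a finite sum $\sum_j\int v_j(\varphi(x))\,\nu_j(dx)$ with the following properties. The $\nu_j$ are measures on $Q$ whose masses add up to at most $L$. The $v_j$ are even and convex, $v_j(0)=0$, and $|v_j'(u)|\le(1+|u|)^p$.

\begin{lem}\label{L:cov}
Let $K_1,K_2\subset Q$ be disjoint compact sets. Let $V,V_1,V_2$ be local of size $L$, and let the measures of $V_i$ be carried by $K_i$, $i=1,2$. Then
\[
|\Cov_V(V_1(Y),V_2(Y))|\le CL^2e^{-c/\delta}.
\]
\end{lem}

\begin{proof}
Cut $K_1$ and $K_2$ into finitely many small pieces. By bilinearity we may assume that $\langle x,e\rangle\le\alpha$ on $K_1$ and $\langle x,e\rangle\ge\alpha+c$ on $K_2$, for some unit vector $e$. By dominated convergence we may also assume that all the measures are carried by finitely many points $x_i$, and that the $v_j$ are smooth with bounded second derivatives. The functionals are then functions of the vector $(Y(x_i))$, whose covariance matrix $\Gamma=(k_\delta(x_i-x_j))$ is positive definite. The Hessian $V''$ is diagonal and nonnegative.

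The Helffer--Sj\"ostrand formula \cite{HS} states that $\Cov_V(V_1,V_2)=\E_V\langle\nabla V_2,u\rangle$. Here $u$ is the unique vector field of class $W_2^1(\P_V)$ such that
\begin{equation}\label{HS}
\E_V\Big(\sum_i\langle\nabla u_i,\nabla w_i\rangle+\langle(\Gamma^{-1}+V'')u,w\rangle\Big)=\E_V\langle\nabla V_1,w\rangle
\end{equation}
for all vector fields $w$ of this class.

For $0\le a,t\le1$ the function $\Theta(x)(e^{at\langle x,e\rangle}-1)$ is $O(a)$ in every Schwartz seminorm. Computing as in (\ref{symbol}), we see that the Fourier transform of $k_\delta(x)(e^{a\langle x,e\rangle/\delta}-1)$ is bounded in modulus by $Ca\,\widehat k_\delta$. Fix $a>0$ with $Ca\le1/3$. Let $T$ be the diagonal matrix with entries $\exp\big(a(\langle x_i,e\rangle-\alpha)/\delta\big)$. By the Cauchy--Schwarz inequality in the Fourier variable,
\[
T\Gamma T^{-1}=\Gamma^{1/2}(1+B)\Gamma^{1/2},\qquad\|B\|\le1/3 .
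\]
Inverting, we obtain $\langle T\Gamma^{-1}T^{-1}w,w\rangle\ge\frac12|\Gamma^{-1/2}w|^2$ for every vector $w$.

Put $w=T^2u$ in (\ref{HS}). The gradient term and the term with $V''$ are nonnegative, because $T$ is diagonal. Hence, with norms in $L_2(\P_V)$, we have $\|\Gamma^{-1/2}Tu\|\le2\|\Gamma^{1/2}T\nabla V_1\|$, and therefore
\[
|\Cov_V(V_1,V_2)|\le2\|\Gamma^{1/2}T\nabla V_1\|\,\|\Gamma^{1/2}T^{-1}\nabla V_2\| .
\]
Now $|\Gamma^{1/2}w|\le C\sum|w_i|$ for every vector $w$. By (\ref{dom}), the norms of $\sum_i|\partial_iV_1|$ and $\sum_i|\partial_iV_2|$ are at most $CL$. Finally, the entries of $T$ are at most $1$ on $K_1$, and those of $T^{-1}$ are at most $e^{-c/\delta}$ on $K_2$.
\end{proof}

To apply this lemma we replace the pin and the uniform norm by local functionals. Let $\lambda=h^{-N}$. Put $V_\mu=U_{\mu,h}$ if $q<\infty$, and
\[
V_\mu(\varphi)=h^{-N'}\int(|\varphi|-h)_+\,d\mu\quad\text{if } q=\infty.
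\]
Put also $V_{\mu+\p}=V_\mu+\lambda|\varphi(0)|$.

\begin{lem}\label{L:soft}
Let $h\le\delta\le1$. If $N$, and then $N'$, are chosen large enough, then
\[
g(\mu,h)=-\ln\E e^{-V_\mu(Y)}+O(h),\qquad
g(\mu+\p,h)=-\ln\Big(\frac\lambda2\,\E e^{-V_{\mu+\p}(Y)}\Big)+O(h).
\]
\end{lem}

\begin{proof}
Conditionally on $Y(0)=h/2$, the mean of $Y$ is bounded by $h/2$. By Anderson's inequality the centered part satisfies (\ref{tal}). Thus $p(h/2)\ge\exp(-h^{-C})$, while $p(0)\le C\delta^{-H}$. By log-concavity,
\[
\exp(-h^{-C}|y|)\le p(y)/p(0)\le1\quad\text{for } |y|\le h/2,
\]
and the upper bound holds for all $y$. Hence, for large $N$,
\[
\frac\lambda2\,\E e^{-U(Y)-\lambda|Y(0)|}=\frac\lambda2\int e^{-\lambda|y|}p(y)\,dy=p(0)(1+O(h)).
\]
This settles the case $q<\infty$.

Let $q=\infty$, and let $V_0$ be either $0$ or $\lambda|\varphi(0)|$. Put $G(u)=\P_{V_0}\{\|Y\|_{\infty,\mu}\le u\}$. We have to show that $\E_{V_0}e^{-V_\mu}=G(h)(1+O(h))$. The function $G$ is log-concave. As in the proof of (\ref{point}), the weight $e^{-V_0}$ can only increase it, so $G(h/2)\ge\exp(-Ch^{-d/H})$. It follows that $G(h+\eta)=G(h)(1+O(h))$ if $\eta$ is a large power of $h$.

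Suppose that $\|Y\|_{\infty,\mu}>h+\eta$ and that the H\"older seminorm of $Y$ is at most $1/\eta$. Then (\ref{adm}) gives $\int(|Y|-h)_+d\mu\ge c\eta^C$, so $V_\mu(Y)\ge\eta^{-2}$ for large $N'$. The density of $\P_{V_0}$ with respect to $\P$ is at most $C\lambda$. Therefore
\[
G(h)\le\E_{V_0}e^{-V_\mu}\le G(h+\eta)+C\lambda\exp(-c\eta^{-2})=G(h)(1+O(h)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:markov}]
Let $h^\theta\le\delta\le h^{\theta/2}$. Consider the left-hand side of (\ref{four}) with $g$ in place of $f$, and apply Lemma \ref{L:soft}. The terms $\ln(\lambda/2)$ cancel, and $V_\m$ is additive in $\m$. So, up to $O(h)$, this expression equals
\[
-\int_0^1\!\!\int_0^1\Cov_{V_{\m_0}+t_1V_{\m_1}+t_2V_{\m_2}}(V_{\m_1},V_{\m_2})\,dt_1dt_2 .
\]
By Lemma \ref{L:cov} the integral is $O(h^{-C}e^{-c/\delta})=O(h)$.

Denote the left-hand side of (\ref{four}) by $I(h)$. Let $I_0(\delta)$ be the same combination of the values of $-\ln\Delta_\delta$ on the four supports. Lemma \ref{L:comp} now gives
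\[
I(h)=I_0(\delta)+O(h^c),\qquad h^\theta\le\delta\le h^{\theta/2}.
\]
If $h^2\le h'\le h$, the value $\delta=h^\theta$ is allowed for both $h$ and $h'$. Hence $I(h')-I(h)=O(h^c)$. Summing along the sequence $h,h^2,h^4,\dots$, we obtain (\ref{four}) with $I=\lim_{\delta\to0}I_0(\delta)$. The function $I_0$ involves only $H$ and the supports, and it vanishes identically if $\supp\m_1\subset\supp\m_0$.
\end{proof}

\section{Small ball asymptotics. Examples}

From now on $\mu$ is self-similar, and $D$, $\gamma$ are given by (\ref{exponents}).

\begin{tm}\label{T:log}
Let $d\ge1$, $0<H<1$, $1\le q\le\infty$, and let $\mu$ be a self-similar measure on $\R^d$ with the open set condition. Then
\[
\ln\P\{\|X\|_{q,\mu}\le\ep\}\sim-\ep^{-\gamma}\zeta(\ln\ep),\qquad\ep\to0,
\]
where $\zeta$ is positive, continuous and periodic. If $\mu$ is non-arithmetic, $\zeta$ is constant.
\end{tm}

\begin{tm}\label{T:sharp}
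Suppose in addition that $\mu$ is of finite type and that $K$ does not lie in a hyperplane. Then there is a real function given by a finite sum
\begin{equation}\label{F0}
F_0(h)=h^{-D}\omega(\ln h)+\sum_jh^{-z_j}(\ln h)^{k_j}\omega_j(\ln h)
\end{equation}
such that, as $\ep\to0$,
\begin{align}
\P\{\|X\|_{q,\mu}\le\ep\}&=e^{-F_0(\ep)}(1+O(\ep^c)),&&q=\infty,\label{sharp1}\\
\P\{\|X\|_{q,\mu}\le\ep\}&\sim\ep^{\gamma/2}\chi(\ln\ep)\exp\Big(-\max_{0<h\le1}\big(F_0(h)-(\ep/h)^q\big)\Big),&&q<\infty.\label{sharp2}
\end{align}
Here $0\le\operatorname{Re}z_j<D$, the numbers $\tau^{-z_j}$ are eigenvalues of the cluster matrix, and the $k_j$ are nonnegative integers. The functions $\omega>0$ and $\omega_j$ are continuous with period $\ln(1/\tau)$. The function $\chi>0$ is continuous and periodic.
\end{tm}

Put $F(h)=f(\mu+\p,h)=-\ln\E e^{-U(X)}$. For $q=\infty$ this is $-\ln\P\{\|X\|_{\infty,\mu}\le h\}$, a convex function of $h$. For $q<\infty$ we also use the variable $t=h^{-q}$ and write
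\[
\Phi(t)=F(h)=-\ln\E\exp\big(-t\|X\|^q_{q,\mu}\big).
\]
The function $\Phi$ is concave, and $\Phi(0)=0$. In both cases it follows that
\begin{equation}\label{Lip}
0\le F((1-\eta)h)-F(h)\le C\eta F(h/2),\qquad0\le\eta\le1/2 .
\end{equation}
Also, $F(h)\le Ch^{-d/H}$ for $h\le1$, by (\ref{tal}). In this section $\P_U$ refers to the weight $e^{-U(X)}$.

\begin{lem}\label{L:bumps}
For small $h$ we have $F(h)\ge ch^{-D}$. If $q<\infty$ and $F(h)\le Ch^{-D}$, then also $\Var_UU\ge ch^{-D}$.
\end{lem}

\begin{proof}
Consider the words $w$ with $\tau_w\le h$ that have no proper prefix with this property. For them $\tau_w\asymp h$ and $\sum\tau_w^D=1$. The sets $O_w=S_wO$ are disjoint, and $\mu=\mu_w$ on $O_w$. Discard the word with $0\in O_w$, if there is one. Then $N\asymp h^{-D}$ words remain.

Take $\psi\in C_0^\infty(O)$ that is not identically zero on $K$, and put $\psi_w=a_w^H\psi\circ S_w^{-1}$. Then $\|\psi_w\|_{q,\mu}\asymp h$.

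For a test function vanishing at $0$, the Cameron--Martin norm of $X$ is at most a constant times the homogeneous $W_2^s$ seminorm $|\cdot|_s$. We have $|\psi_w|_s=|\psi|_s$. Since the supports are disjoint,
\[
\Big|\sum y_w\psi_w\Big|_s^2\le2|\psi|_s^2\sum y_w^2 .
\]
Indeed, this is clear for integer $s$, and otherwise each pair of points in the Gagliardo double integral involves at most two words. So, after multiplying $\psi$ by a small constant, we can write in law $X=X'+\sum\xi_w\psi_w$. Here the $\xi_w$ are independent standard normal variables, and $X'$ is a centered Gaussian field independent of them. By Anderson's inequality,
\[
\E e^{-U(X)}\le\prod_w\E e^{-U(\xi_w\psi_w)}\le e^{-cN}.
\]

Let $q<\infty$. Given $X'$, the variable $U$ is a constant plus $\sum u_w(\xi_w)$, where $u_w(y)=h^{-q}\|X'+y\psi_w\|^q_{L_q(O_w,\mu)}$. Thus the $\xi_w$ are conditionally independent under $\P_U$. Put $b_w=u_w(0)^{1/q}$, so that $b_w\le u_w(\xi_w)^{1/q}+C|\xi_w|$. Jensen's inequality gives $\E_UU\le F(h)\le CN$. Together with (\ref{dom}) this gives $\E_U\sum b_w\le CN$. So for some constant $C_1$ the expected number of words with $b_w\le C_1$ is at least $N/2$.

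For such a word, $c|y|-C_1\le u_w(y)^{1/q}\le C|y|+C_1$. Hence $u_w\le C_2$ on $[0,1]$, and $C_2+1\le u_w\le C_3$ on another fixed unit interval. The conditional density of $\xi_w$ is at least $e^{-u_w}$ times the normal density, so both intervals have conditional probability at least $c$. Therefore $\Var_U(u_w(\xi_w)\mid X')\ge c$. It follows that $\Var_UU\ge\E_U\Var_U(U\mid X')\ge cN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:log}]
We use the Gaussian correlation inequality \cite{Ro}: nonnegative even log-concave functions of a centered Gaussian vector are nonnegatively correlated. The idea of deducing the existence of a small deviation constant from a correlation inequality is due to Shao \cite{Sh}.

The inequality gives $F(h)\le\sum_if(\mu_i+\p,h)$. Put $h_i=h/\tau_i$. Then $U_{\mu_i,h}(X)=U_{\mu,h_i}(\widetilde X+\xi)$, where $\widetilde X$ is a copy of $X$ and $\xi=a_i^{-H}X(S_i0)$. If $|\xi|\le\eta h_i$, convexity bounds the last quantity by $U_{\mu,(1-\eta)h_i}(\widetilde X)+1$. A second use of the correlation inequality gives
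\[
f(\mu_i+\p,h)\le F((1-\eta)h_i)+1-\ln\P\{|\xi|\le\eta h_i\}.
\]
Take $\eta=h^{d/H}$ and use (\ref{Lip}). For small $h$ we obtain
\[
F(h)\le\sum_iF(h/\tau_i)+C\ln(1/h).
\]

Put $l_i=\ln(1/\tau_i)$, $L=\max l_i$ and $u(x)=e^{-Dx}(F(e^{-x})+C_1x)$. Since $n\ge2$, for a large $C_1$ and all large $x$ we have
\begin{equation}\label{sub}
u(x)\le\sum_i\tau_i^Du(x-l_i).
\end{equation}
Consequently $\max_{[x-L,x]}u$ is eventually nonincreasing. So $u$ is bounded, and by (\ref{Lip}) it is uniformly continuous near $+\infty$.

The difference of the two sides of (\ref{sub}) is the derivative of the positive function $\sum\tau_i^D\int_{x-l_i}^xu$. It is therefore integrable at $+\infty$, and by uniform continuity it tends to zero. Thus any locally uniform limit $v$ of translates $u(\cdot+x_k)$, $x_k\to\infty$, satisfies $v=\sum\tau_i^Dv(\cdot-l_i)$. By the Choquet--Deny theorem (see \cite[XI.9]{Fe}), a bounded continuous solution of this equation has every $l_i$ as a period.

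In the non-arithmetic case $v$ is constant, and so it equals $\lim_{x\to\infty}\max_{[x-L,x]}u$. In the arithmetic case put $l=\ln(1/\tau)$ and translate by multiples of $l$ only. Then $v$ has period $l$, and $v(x)$ is the limit of the eventually nonincreasing sequence $\max\{u(x+jl):k-L/l\le j\le k\}$. In both cases the limit $v$ is unique. We conclude that
\begin{equation}\label{lead}
F(h)=h^{-D}(\omega(\ln h)+o(1)),
\end{equation}
where $\omega$ is continuous and, respectively, constant or $l$-periodic. By Lemma \ref{L:bumps}, $\omega>0$. This proves the theorem for $q=\infty$.

Let $q<\infty$. The function $\phi(r)=-\ln\P\{\|X\|_{q,\mu}^q\le r\}$ is convex. If $-t$ is a subgradient of $\phi$ at $r$, then
\[
e^{-\Phi(t+1)}=(t+1)\int_0^\infty e^{-(t+1)y-\phi(y)}dy\le(t+1)e^{-\phi(r)-tr}.
\]
Together with Chebyshev's inequality this gives
\[
\sup_{t\ge0}(\Phi(t)-tr)\le\phi(r)\le\sup_{t\ge0}\big(\Phi(t+1)+\ln(t+1)-tr\big).
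\]
Put $\Psi(t)=h^{-D}\omega(\ln h)$ and $\Psi^*(r)=\sup_{t>0}(\Psi(t)-tr)$. By scaling, $\Psi^*(\ep^q)=\ep^{-\gamma}\zeta(\ln\ep)$, with $\zeta$ as in the statement. By (\ref{lead}), for every $\eta>0$ both $\Phi(t)$ and $\Phi(t+1)+\ln(t+1)$ lie between $(1-\eta)\Psi(t)-C_\eta$ and $(1+\eta)\Psi(t)+C_\eta$. Hence $\phi(r)\sim\Psi^*(r)$ as $r\to0$.
\end{proof}

\begin{rem}
For $q=2$ we have $\Phi(t)=\frac12\sum\ln(1+2t\lambda_j)$, where $\lambda_j$ are the eigenvalues of the covariance operator of $X$ in $L_2(\mu)$. In the non-arithmetic case, (\ref{lead}) and Valiron's theorem on entire functions with negative zeros give the Weyl law $\#\{j:\lambda_j>\lambda\}\sim c\lambda^{-D/2}$ as $\lambda\to0$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
For a set $A$ of cells of one level, let $\m_A$ be the sum of the measures $\mu_w$, $w\in A$, with the pin added if $\p\in A$. By Lemma \ref{L:adm} it is a constraint. Put
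\[
J(A,h)=\sum_{B\subset A}(-1)^{|A\setminus B|}f(\m_B,h),\qquad\text{so that}\qquad f(\m_A,h)=\sum_{B\subset A}J(B,h).
\]
If $A$ contains two cells with disjoint supports, then $J(A,h)$ is a signed sum of expressions of the form (\ref{four}). Hence
\begin{equation}\label{noncluster}
J(A,h)=\mathrm{const}+O(h^c)\quad\text{unless $A$ is a cluster.}
\end{equation}
Moreover, $J(A,h)=\sum J(B,h)$, the sum being taken over all sets $B$ of the next level whose set of parents is exactly $A$. Indeed, summing either side over all $A\subset A'$ gives $f(\m_{A'},h)$, and M\"obius inversion is unique.

If the chosen cluster $A$ of type $i$ has level $k$, put $J_i(h)=J(A,\tau^kh)$. By (\ref{scaling}), any other cluster of this type gives the same function up to an additive constant. Thus
\begin{equation}\label{system}
J_i(h)=\sum_jM_{ij}J_j(h/\tau)+\mathrm{const}_i+O(h^c).
\end{equation}

Write $h=\tau^x$ and append the coordinate $1$ to the vector $(J_i)$. Then (\ref{system}) takes the form ${\bf J}(x+1)=\widetilde M{\bf J}(x)+O(e^{-cx})$, where $\widetilde M$ has the same set of eigenvalues as $M$. The component of ${\bf J}$ corresponding to the eigenvalues of modulus less than $1$ decays exponentially.

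Let ${\bf J}_+$ be the complementary component. On its subspace the norms of $\widetilde M^{-k}$ grow at most polynomially. So the limit ${\bf v}(x)=\lim_k\widetilde M^{-k}{\bf J}_+(x+k)$ exists, is real and continuous, and differs from ${\bf J}_+(x)$ by $O(e^{-cx})$. It satisfies ${\bf v}(x+1)=\widetilde M{\bf v}(x)$. By the Jordan decomposition, its coordinates are finite sums of terms $h^{-z}(\ln h)^k\omega_{z,k}(\ln h)$. In each term $\operatorname{Re}z\ge0$, the number $\tau^{-z}$ is an eigenvalue of $M$, and $\omega_{z,k}$ is continuous with period $\ln(1/\tau)$.

The function $F$ is the sum of $J(A,h)$ over the sets $A$ of level $0$. So $F=F_0+O(h^c)$, where $F_0$ is a sum of the same kind. For fixed $h$, the sequence
\[
F_0(\tau^kh)-(\tau^kh)^{-D}\omega(\ln h),\qquad k=1,2,\dots,
\]
is an exponential polynomial in $k$. By (\ref{lead}) it is $o(\tau^{-kD})$, so it contains no terms with $\operatorname{Re}z\ge D$. This proves (\ref{F0}) and (\ref{sharp1}).

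\medskip
Now let $q<\infty$. We need a local limit theorem for $U$ under $\P_U$. Put $\sigma=h^{-D/2}$. The cumulants $\kappa_j(t)$ of $U$ under $\P_U$ are the derivatives at $y=0$ of
\[
L_t(y)=\Phi(t)-\Phi((1-y)t).
\]
Let $\Xi$ be the sum of $U$ and an independent standard exponential variable. Under $\P_U$ it has the log-concave density
\begin{equation}\label{dens}
e^{\Phi(t)-v}\,\P\{t\|X\|_{q,\mu}^q\le v\},\qquad v>0 .
\end{equation}

By \cite{CFM}, the function $u\mapsto\P\{\|X\|_{q,\mu}\le e^u\}$ is log-concave. So the density of $\ln\Xi$ is $\exp(-e^u)$ times a log-concave function. The Brascamp--Lieb variance inequality \cite{BL} then gives $\Var_U\Xi\le\E_U\Xi\le1+\Phi(t)$. In view of (\ref{lead}) and Lemma \ref{L:bumps},
\begin{equation}\label{var}
\kappa_2(t)\asymp\sigma^2 .
\end{equation}
Since the density of $\Xi$ is log-concave, $L_t(y)-\kappa_1y$ is therefore analytic and uniformly bounded in a disc $|y|\le c/\sigma$.

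By (\ref{F0}) there is a polynomial $\sum p_k\xi^k$ such that
\[
\sum_kp_k\Phi(\tau^{-qk}t)=O(h^c),
\]
with $\tau^{-D}$ as a simple root and all other roots smaller in modulus. Hence the function $\sum p_kL_{\tau^{-qk}t}(y)$ is $O(h^c)$ on the real diameter of a disc $|y|\le c/\sigma$. It is the sum of a linear function and a bounded one, so it is bounded in the whole disc. By the two-constants theorem it is $O(h^{c})$, with a smaller $c$, in the concentric disc of half the radius. Cauchy's estimates give
\[
\sum_kp_k\kappa_j(\tau^{-qk}t)=O(h^c\sigma^j),\qquad j\ge2 .
\]
Each step $t\mapsto\tau^{-q}t$ multiplies $\sigma^2$ by $\tau^{-D}$. Solving these recurrences, we find
\[
\kappa_2=\sigma^2(\chi_0(\ln h)+o(1)),\qquad\kappa_j=o(\sigma^j)\quad(j\ge3).
\]
Here $\chi_0$ is continuous with period $\ln(1/\tau)$, and it is positive by (\ref{var}).

Thus $(\Xi-\E_U\Xi)/\sqrt{\kappa_2}$ converges in law to the standard normal variable. For log-concave densities, convergence in law to the normal law implies locally uniform convergence. Choose $t$ from the equation $\Phi'(t)=r:=\ep^q$, so that $\E_U\Xi=tr+1$. Evaluating (\ref{dens}) at $v=tr$, we get
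\[
\P\{\|X\|_{q,\mu}\le\ep\}\sim(2\pi\kappa_2(t))^{-1/2}\exp\big(-\max_{t'\ge1}(\Phi(t')-t'r)\big).
\]
We may replace $\Phi$ by $F_0$ under the maximum, at the cost of $o(1)$, because for both functions the maximizers tend to infinity.

Finally, $t^2\Phi''(t)=-\kappa_2(t)$. Hence the functions $\tau^{kD}\Phi(\tau^{-qk}t)$ converge to $\Psi$ locally in $C^2$, and $\Psi''<0$. It follows that $t\sim t_0:=(\Psi')^{-1}(r)$. By scaling, $t_0^{-1/q}$ equals $\ep^{\gamma/D}$ times a positive continuous function of $\ln\ep$ with period $(D/\gamma)\ln(1/\tau)$. Therefore $(2\pi\kappa_2)^{-1/2}\sim\ep^{\gamma/2}\chi(\ln\ep)$, where $\chi$ has the same period. This proves (\ref{sharp2}).
\end{proof}

In many cases the answer takes a simpler form.

\begin{prop}\label{P:simple}
Suppose that $F_0(h)=h^{-D}\omega(\ln h)+\beta\ln h+\omega_0(\ln h)$. Then
\begin{equation}\label{simple}
\P\{\|X\|_{q,\mu}\le\ep\}\sim\ep^b\chi_1(\ln\ep)\exp\big(-\ep^{-\gamma}\zeta(\ln\ep)\big),
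\end{equation}
where $\chi_1>0$ is continuous and periodic, $b=-\beta$ for $q=\infty$, and $b=\gamma/2-\beta\gamma/D$ for $q<\infty$.
\end{prop}

\begin{proof}
Only $q<\infty$ needs an argument. Write $F_0(h)=\Psi(t)+w(t)$, and let $t_1\ge1$ maximize $\Psi(t)+w(t)-tr$. The maximum lies between $\Psi^*(r)+w(t_0)$ and $\Psi^*(r)+w(t_1)$. Since $t^2\Psi''(t)\asymp-\Psi(t)$ and $w=O(1+\ln t)$, we have $t_1\sim t_0$. Hence $w(t_1)-w(t_0)\to0$, and it remains to substitute the expression for $t_0$.
\end{proof}

We turn to examples.

\medskip
1) \emph{Disjoint pieces with equal $\tau_i$.} Suppose that, in class (a) of Section 2, all $\tau_i$ equal $\tau$ and $K$ does not lie in a hyperplane. Then $f(\mu,h)=nf(\mu,h/\tau)+\mathrm{const}+O(h^c)$, whence
\[
f(\mu,h)=h^{-D}\omega(\ln h)+\mathrm{const}+O(h^c).
\]
Put $G(h)=F(h)-f(\mu,h)$. If $0\notin K$, then $G$ tends to a constant by (\ref{noncluster}), and (\ref{simple}) holds with $\beta=0$.

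If $S_10=0$, apply Theorem \ref{T:markov} with $\m_0=\mu_1$, $\m_1=\p$ and $\m_2=\mu-\mu_1$. Here $I=0$, so (\ref{scaling}) gives
\[
G(h)=G(h/\tau)+H\ln a_1+O(h^c).
\]
Thus (\ref{simple}) holds with $\beta=H\ln a_1/\ln\tau$. If the ratios are equal and the weights are equal, then $\gamma=\dim K/H$ and $\beta\gamma/D=1$. This proves (\ref{cantor}).

\medskip
2) \emph{Disjoint pieces with commensurable $\ln\tau_i$.} For the other measures of class (a), the nonzero eigenvalues of $M$ coming from single words are the numbers $\tau^{-z}$ with $\sum\tau_i^z=1$. The clusters containing the pin contribute only eigenvalues of modulus at most $1$. So the exponents in (\ref{F0}) with positive real part are roots of the equation $\sum\tau_i^z=1$.

\medskip
3) \emph{The Sierpi\'nski gasket} with the natural measure and a vertex at $0$. A cluster of two cells has exactly one child, which is of the same type. By (\ref{system}), its function $J_i$ is a multiple of $\ln h$ plus a periodic function, up to $O(h^c)$. A cluster of three cells has no children, and a single word has three children that are single words. Hence (\ref{simple}) holds with $\gamma=\ln3/(H\ln2)$ and some $b$.

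\medskip
4) \emph{The Sierpi\'nski carpet} with a corner at $0$. A cluster whose supports have exactly one common point has one child, of the same type. Two squares with a common side have three children of their own type, and their other children are clusters of the previous kind. A single square has eight children that are single squares. So (\ref{system}) is triangular with diagonal entries $8$, $3$, $1$, and
\[
\P\{\max\nolimits_K|X|\le\ep\}\sim\ep^b\chi_1(\ln\ep)\exp\Big(-\ep^{-\frac{\ln8}{H\ln3}}\zeta(\ln\ep)-\ep^{-\frac1H}\zeta_1(\ln\ep)\Big).
\]
The second term of the exponent comes from the segments along which the cells touch.

\medskip
For $X=W$, $q=2$ and the Cantor measure, the periodic function in the eigenvalue asymptotics is known to be non-constant \cite{VS}. We show that the oscillation also occurs in the uniform norm.

\begin{prop}
Let $d=1$, $q=\infty$, $S_1x=ax$ and $S_2x=ax+1-a$. For every $H$ and all sufficiently small $a$, the function $\zeta$ is not constant.
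\end{prop}

\begin{proof}
Here $\tau=a^H$. Put $l=\ln(1/\tau)$, $x=\ln(1/h)$ and $j=\lfloor x/l\rfloor$. We claim that, uniformly in small $a$,
\begin{equation}\label{thin}
F(h)=\sum_{k=0}^j2^k(x-kl)+O(2^j).
\end{equation}

Consider the points $S_{w2}0$, ordered by the length $k$ of $w$. Each is at distance at least $a^k/2$ from $0$ and from all the preceding points. By (\ref{split}) with $\delta=a^k/2$, the conditional variance of $X$ at this point, given its values at the preceding ones, is at least $c\tau^{2k}$. Hence $e^{-F(h)}\le\prod_{k\le j}(Ch/\tau^k)^{2^k}$, which is the lower bound in (\ref{thin}).

Conversely, $\max_K|X|\le h$ as soon as
\[
|X(S_{w2}0)-X(S_w0)|\le\tfrac14h(1+|k-j|)^{-2}
\]
for all $k\ge0$ and all words $w$ of length $k$. These increments have variance at most $\tau^{2k}$. By the correlation inequality, the probability of the intersection of these events is at least the product of their probabilities. The levels $k\le j$ contribute the right-hand side of (\ref{thin}), and the levels $k>j$ contribute $O(2^j)$. This proves the claim.

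We have $h^{-D}=2^{x/l}$. Let $j\to\infty$ in (\ref{thin}) along $x=jl$ and along $x=(j+\frac12)l$. We see that $\zeta$ takes the values $2l+O(1)$ and $3l/\sqrt2+O(1)$, which differ for large $l$.
\end{proof}

\section{Appendix}

The following lemma is the source of the power rate in Theorem \ref{T:markov}. Its proof uses a Whitney extension operator of the kind studied by Jonsson and Wallin \cite{JW}. The notation is that of Section 3.

\begin{lem}\label{L:approx}
Let $K$ be the support of a nonzero constraint. For all small $\delta$, all $0<r\le1$ and all $z\in C^m(Q)$, there is a signed measure $\nu$ on $K$ such that
\[
|\nu|(K)\le C(\delta r)^{-C}[z],\qquad
\Big(\E\Big(\ell_z-\int Y\,d\nu\Big)^2\Big)^{1/2}\le C\delta^{-C}r^c[z].
\]
\end{lem}

\begin{proof}
If the pin lies outside the support of the measure, then for small $\delta$ it adds to $\ell_z$ only the orthogonal term $z(0)Y(0)/k_\delta(0)$. So we may assume that $K$ is nowhere flat.

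We rescale by $1/\delta$. Then $Y$ has covariance $k_1$, and the set $K'=K/\delta$ satisfies the second condition in (\ref{adm}) with the same constant. After a cutoff, $z$ becomes a function $z'$ with $\|z'\|_{W_2^m}\le C\delta^{-C}[z]$. The constants below do not depend on $\delta$.

\smallskip
{\bf 1.} Let $\Pi$ be the space of polynomials of degree at most $m$. For every ball $B$ of radius at most $1$ centered on $K'$,
\begin{equation}\label{remez}
\max\nolimits_B|P|\le C\max\nolimits_{K'\cap B}|P|,\qquad P\in\Pi .
\end{equation}
To see this, rescale so that $B=B(0,1)$, and let $\max_B|P|=1$. Let $\eta_j$ be the maximum of the moduli of the derivatives of order $j$ on $K'\cap B(0,2^{-j})$. Taylor's formula and (\ref{adm}) give $\eta_{j+1}\le C(\eta_j/u+u)$ for $0<u\le2^{-j-1}$. Hence $\eta_{j+1}\le C\eta_j^{1/2}$. Since $\max_{j\le m}\eta_j\ge c$, we get $\eta_0\ge c$.

A finite-dimensional subspace of a Banach space admits a projection whose norm is at most its dimension. So by (\ref{remez}) there is a linear map $P_B:C(K'\cap B)\to\Pi$ that reproduces $\Pi$ and satisfies $\max_B|P_Bw|\le C\max_{K'\cap B}|w|$.

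\smallskip
{\bf 2.} Take the dyadic Whitney cubes $I$ of $\R^d\setminus K'$, with sides $l(I)$, and the usual partition of unity $\phi_I$. If $l(I)\le1$, let $B_I$ be the ball of radius $l(I)$ centered at a point of $K'$ nearest to $I$. Define
\[
\Lambda w=w\quad\text{on }K',\qquad\Lambda w=\sum_{l(I)\le1}\phi_IP_{B_I}w\quad\text{off }K'.
\]
For continuous $w$ the function $\Lambda w$ is continuous, and $\sup|\Lambda w|\le C\max_{K'}|w|$. The operator $\Lambda$ is a projection, and its kernel consists of the functions vanishing on $K'$.

We claim that $\Lambda$ is bounded in $W_2^\sigma$ for $d/2<\sigma<m+1$. Put $\osc(w,E)=\inf_{P\in\Pi}\sup_E|w-P|$. For such $\sigma$ and any fixed $A\ge3$, the characterization of Sobolev spaces by oscillations \cite[3.5.1]{Tr} reads
\begin{equation}\label{osc}
\|w\|^2_{W_2^\sigma}\asymp\sum_{l(R)=1}\sup_{AR}|w|^2+\sum_{l(R)\le1}l(R)^{d-2\sigma}\osc(w,AR)^2 .
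\end{equation}
Here $R$ runs over the dyadic cubes, and $AR$ is the concentric cube $A$ times as large. We use (\ref{osc}) with $A=3$ for $\Lambda w$ and with a large $A$ for $w$. The first sum for $\Lambda w$ is clearly dominated by the first sum for $w$.

For the second sum fix a large constant $C_1$. If $\operatorname{dist}(R,K')\le C_1l(R)$, then
\[
\osc(\Lambda w,3R)\le C\osc(w,AR),
\]
because $\Lambda$ is local and reproduces polynomials near $K'$. Otherwise $R$ lies in a Whitney cube $I$, and Taylor's formula applied to $\sum_{I'}\phi_{I'}P_{B_{I'}}(w-P)$ gives
\[
\osc(\Lambda w,3R)\le C\big(l(R)/l(I)\big)^{m+1}\osc(w,AI).
\]
These two bounds hold when $l(R)$, respectively $l(I)$, is less than a small constant. If that side is of order $1$, they hold with $\sup|w|$ in place of the oscillation on the right. If $l(I)$ is large, $\Lambda w$ vanishes on $3R$.

Since $\sigma<m+1$, we have
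\[
\sum_{R\subset I}l(R)^{d-2\sigma}\big(l(R)/l(I)\big)^{2m+2}\le Cl(I)^{d-2\sigma}.
\]
The claim now follows from (\ref{osc}).

\smallskip
{\bf 3.} Let $\mathcal K$ be the convolution with $k_1$, and put
\[
\mathcal T=\Lambda\mathcal K\Lambda^*+(1-\Lambda)\mathcal K(1-\Lambda^*).
\]
By (\ref{symbol}) and step 2, $\mathcal T$ is bounded from $W_2^{-s+\eta}$ to $W_2^{s+\eta}$ for $|\eta|\le H/2$. For $\eta=0$ it is invertible, since $\langle\mathcal Tu,u\rangle\ge\frac12\langle\mathcal Ku,u\rangle$.

We use \v Sne\u\i berg's theorem \cite{Sn} in the quantitative form of \cite[Appendix]{ABES}. It states that an operator bounded between two complex interpolation scales and invertible at an interior point is invertible in a neighborhood of that point. The size of the neighborhood and the bounds for the inverses depend only on the point, the given operator norms and the norm of the given inverse. Hence $\mathcal T:W_2^{-s+\eta}\to W_2^{s+\eta}$ is invertible for some $\eta>0$, uniformly in $\delta$.

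By (\ref{symbol}), the variables in the closed linear span of $Y$ have the form $Y(u)$ with $u\in W_2^{-s}$, and $\E Y(u)^2\asymp\|u\|^2_{W_2^{-s}}$. Let $\ell_z=Y(u)$. Then $u$ is a limit of measures on $K'$, so it is supported in $K'$ and $\Lambda^*u=u$. Also $\mathcal Ku=z'$ on $K'$. These relations give $\mathcal Tu=\Lambda z'\in W_2^{s+\eta}$. As $\mathcal T$ is injective on $W_2^{-s}$, we conclude that
\[
\|u\|_{W_2^{-s+\eta}}\le C\delta^{-C}[z].
\]

Let $u_r$ be a mollification of $u$ at scale $r$, and put $\nu=\Lambda^*u_r$. Then
\[
\|u-\nu\|_{W_2^{-s}}=\|\Lambda^*(u-u_r)\|_{W_2^{-s}}\le Cr^\eta\delta^{-C}[z].
\]
Moreover, $|\nu(w)|=|\int u_r\,\Lambda w\,dx|\le C\|u_r\|_{L_1}\max_{K'}|w|$. So $\nu$ is a measure on $K'$ whose total variation is at most
\[
C\|u_r\|_{L_1}\le C\delta^{-d/2}r^{-s}\|u\|_{W_2^{-s}} .
\]
Returning to the original scale changes these bounds only by powers of $\delta$.
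\end{proof}

\end{document}
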